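\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cons}[thm]{Construction}

\begin{document}

\title{The maximum average degree of graphs\\ that exclude an unbalanced complete bipartite minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $F$, let $D(F)$ be the supremum of the average degrees of the graphs with no $F$ minor. Kostochka and Prince proved that $t+3s-5\sqrt s\le D(K_{s,t})\le t+3s$ when $t$ is large compared with $s$. In this paper we close this gap for every $s\ge12$, by showing that $D(K_{s,t})=t+3s-9+o(1)$ as $t\to\infty$. When $s\ge24$ and $t$ is sufficiently large, average degree $t+3s-9$ itself forces a $K_{s,t}$ minor, and $9$ cannot be replaced by any larger constant. The lower bound comes from split graphs built on sparse triple systems. For the upper bound we prove that, for every $s\ge2$ and all large $t$, the extremal edge density is attained by copies of one block on $t+O(s^2)$ vertices that share a clique of order $s-1$. We then analyze the complement of that block. The same results hold for the join of $K_s$ with an independent set of order $t$.
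\end{abstract}

\noindent
\textbf{Keywords:} graph minor, complete bipartite graph, average degree, extremal function, split graph\\
\textbf{AMS subject classification 2020:} 05C83, 05C35

\section{Introduction}\label{sec:intro}

One of the oldest questions about graph minors asks how many edges force a given minor. For a graph $F$, let
\[
D(F)=\sup\bigl\{\,2e(G)/|V(G)|\ :\ G\text{ is a nonempty $F$-minor-free graph}\,\bigr\}.
\]
Mader~\cite{M} showed that $D(F)$ is finite. Kostochka~\cite{K} and Thomason~\cite{Th1} found that $D(K_t)$ has order $t\sqrt{\log t}$, Thomason~\cite{Th2} determined the leading constant, and Myers and Thomason~\cite{MT} extended this to almost all graphs $F$. In these cases the extremal examples come from random graphs.

Unbalanced complete bipartite graphs behave differently. Myers~\cite{My} began the study of $D(K_{s,t})$ for fixed $s$ and large $t$. The join of $K_{s-1}$ with disjoint copies of $K_t$ shows that $D(K_{s,t})\ge t+2s-3$. This is the true value for $s=2$, by Myers for large $t$ and by Chudnovsky, Reed and Seymour~\cite{CRS} for all $t\ge2$. It is also the true value for $s=3$ and $t\ge6300$, by Kostochka and Prince~\cite{KP3}. For general $s$, Myers conjectured a bound linear in $t$, and K\"uhn and Osthus~\cite{KO} proved that $D(K_{s,t})=(1+o(1))t$. The sharpest estimates that we know of are those of Kostochka and Prince~\cite{KP}: if $t$ is sufficiently large compared with $s$, then
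\begin{equation}\label{eq:KP}
t+3s-5\sqrt s\ \le\ D(K_{s,t})\ \le\ t+3s .
\end{equation}
Their upper bound also holds for the graph $K^*_{s,t}$ obtained from $K_{s,t}$ by making the side of order $s$ a clique.

The spectral versions of the problem have exact answers. Tait~\cite{T} and Zhai and Lin~\cite{ZL} found the $K_{s,t}$-minor-free graphs of large order with maximum spectral radius, and Liu and O~\cite{LO} did the same for uniform hypergraphs with a $K_{s,t}$-minor-free shadow. We return to the number of edges, and close the gap in~\eqref{eq:KP}.

Graphs are finite and simple unless we call them multigraphs. Throughout, $s\ge2$ is fixed, asymptotic notation refers to $t\to\infty$, and implicit constants may depend on $s$.

\begin{thm}\label{thm:main}
If $s\ge12$, then both $D(K_{s,t})$ and $D(K^*_{s,t})$ are equal to $t+3s-9+o(1)$. If $s\ge24$, then for all sufficiently large $t$,
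\[
t+3s-9-O\bigl(t^{-1/(s+1)}\bigr)\ \le\ D(K_{s,t})\ \le\ D(K^*_{s,t})\ <\ t+3s-9 .
\]
\end{thm}

The lower bound is Theorem~\ref{thm:lower}, which holds for every $s\ge2$. In particular, the term $\sqrt s$ in~\eqref{eq:KP} does not reflect the truth. The two upper bounds are Theorems~\ref{thm:upper} and~\ref{thm:strict}. For $4\le s\le11$ we do not determine the constant term, but our bounds differ by at most $2+o(1)$.

The upper bounds depend on an exact structural statement. For a graph $B$ on $N\ge s$ vertices put
\[
c(B)=\frac{e(B)-\binom{s-1}2}{N-s+1}.
\]
Since $N(N-1)=(N-s+1)(N+s-2)+(s-1)(s-2)$, this quantity can be expressed through the complement $\overline B$:
\begin{equation}\label{eq:c}
2c(B)=N+s-2-\frac{2e(\overline B)}{N-s+1}.
\end{equation}

\begin{thm}\label{thm:block}
Let $s\ge2$, let $t$ be sufficiently large, and let $F\in\{K_{s,t},K^*_{s,t}\}$. There is an $F$-minor-free graph $B$ on $N$ vertices, with $t+s-1\le N\le t+8s^2$, such that every $F$-minor-free graph $G$ on $n\ge s-1$ vertices satisfies
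\[
e(G)\le c(B)(n-s+1)+\binom{s-1}2 .
\]
Whenever $N-s+1$ divides $n-s+1$, equality is attained by copies of $B$ sharing a clique of order $s-1$. Consequently $D(F)=2c(B)$.
\end{thm}

Our proof resembles that of~\cite{LO} in outline. One reduces to a core of $s-1$ vertices with pieces of bounded order attached, compares the pieces by an additive quantity, and tests pieces of order just above $t$ in the complement, as in~\cite{ZL}. To split off a piece, Liu and O average over closed neighborhoods, following Chao and Dong~\cite{ChD}, and a similar average appears in Section~\ref{sec:block}. There is one essential difference. A large spectral radius forces the core to dominate the graph, which bounds the degrees in the pieces by $t-1$. A large number of edges does not force this, so our reduction goes through connectivity, and the best pieces are not cliques.

Several other ingredients are known. Contracting edges that lie in few triangles goes back to Mader~\cite{M}, and small connected dominating sets serve as branch sets in~\cite{KO,KP}. The lower bound in~\eqref{eq:KP} already glues nearly complete blocks on about $t+2s$ vertices. What is new in our construction is the choice of block.

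The tools are in Section~\ref{sec:tools} and the construction is in Section~\ref{sec:lower}. Section~\ref{sec:block} proves Theorem~\ref{thm:block}. Section~\ref{sec:stab} describes the complement of a nearly extremal block, and Section~\ref{sec:exact} deduces the strict inequality for $s\ge24$.

\section{Definitions and tools}\label{sec:tools}

An \emph{$F$-model} in $G$ assigns to the vertices $v$ of $F$ disjoint nonempty connected sets $B_v\subseteq V(G)$, the \emph{branch sets}, so that some edge joins $B_u$ to $B_v$ whenever $uv\in E(F)$. Thus $G$ has an $F$ minor exactly when it has an $F$-model. In a $K_{a,b}$-model or a $K^*_{a,b}$-model, the $a$ branch sets of the first side are called \emph{main}. A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$; its \emph{order} is $|X\cap Y|$. We write $N(S)$ for the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$.

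Besides Menger's theorem, we quote the following two results.

\begin{thm}[Kostochka--Prince~\cite{KP}]\label{thm:KP}
For every $a\ge1$ and all sufficiently large $b$, we have $D(K^*_{a,b})\le b+3a$.
\end{thm}

\begin{thm}[Faudree--Simonovits~\cite{FS}]\label{thm:FS}
Let $\Theta$ be the union of three internally disjoint paths of length four with the same ends. A graph on $m$ vertices with no subgraph $\Theta$ has $O(m^{5/4})$ edges.
\end{thm}

We also use Tur\'an's theorem, in the form that a graph on $m$ vertices with no independent set of order $q$ has at least $m^2/(2q)-m/2$ edges.

The first lemma is the usual clique-sum argument; compare~\cite[Lemma~2.7]{LO}. It applies to $K_{s,t}$ and $K^*_{s,t}$, which are $s$-connected for $t\ge s$.

\begin{lem}\label{lem:glue}
Let $F$ be $s$-connected, and let $B$ be an $F$-minor-free graph with at least $s$ vertices and a clique $Q$ of order $s-1$. Let $G$ consist of copies of $B$ that share $Q$ and are otherwise disjoint, and put $n=|V(G)|$. Then $G$ is $F$-minor-free and $e(G)=c(B)(n-s+1)+\binom{s-1}2$. Hence $D(F)\ge2c(B)$.
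\end{lem}

\begin{proof}
In an $F$-model in $G$, the branch sets avoiding $Q$ form a model of a connected graph, so they lie in one copy of $B-Q$. Intersect all branch sets with that copy of $B$. The sets that meet $Q$ remain connected and pairwise adjacent, because $Q$ is a clique, and they keep their edges to the other sets. So $B$ would have an $F$ minor. The edge count is immediate, and the bound on $D(F)$ follows as the number of copies grows.
\end{proof}

The next two lemmas merge two models into one. The first is proved by the method that Robertson and Seymour~\cite{RS} used for rooted clique minors.

\begin{lem}\label{lem:root}
Let $r\ge1$ and $b\ge2r$, let $G$ have a $K^*_{3r,b}$-model, and let $Z\subseteq V(G)$ with $|Z|=r$. Suppose that no separation $(X,Y)$ of order less than $r$ has $Z\subseteq X$ and a branch set contained in $Y\setminus X$. Then $G$ has a $K^*_{r,b-2r}$-model in which every main branch set contains exactly one vertex of $Z$.
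\end{lem}

\begin{proof}
Put $J=K^*_{3r,b}$, and note that $J$ stays connected when at most $r$ vertices are deleted. Consider disjoint nonempty sets $B_v$, $v\in V(J)$, with the following properties.
\begin{itemize}
\item[(i)] If $B_v$ avoids $Z$, then it is connected and is adjacent to $B_u$ for every $u\in N_J(v)$.
\item[(ii)] If $B_v$ meets $Z$, then every component of $G[B_v]$ meets $Z$.
\item[(iii)] No separation $(X,Y)$ of order less than $r$ has $Z\subseteq X$ and some $B_v\subseteq Y\setminus X$.
\end{itemize}
The given model has these properties. We show by induction on $|V(G)|$ that they yield a set $R\subseteq V(J)$ with $|R|\le r$ and a $(J-R)$-model in which the vertices of $Z$ lie in distinct branch sets.

Suppose first that some separation $(X,Y)$ of order $r$ has $Z\subseteq X$, $Y\ne V(G)$ and $B_w\subseteq Y\setminus X$ for some $w$. Put $Z'=X\cap Y$. If $u\in N_J(w)$ and $B_u$ avoids $Z'$, then by~(i) some component of $G[B_u]$ is adjacent to $B_w$, and so lies in $Y\setminus X$. By~(ii) and~(i), this component is all of $B_u$. The connectivity of $J$ now shows that every $B_v$ avoiding $Z'$ lies in $Y\setminus X$. If $B_v$ meets $Z'$, then so does each component of $G[B_v\cap Y]$, since a component inside $Y\setminus X$ would again be all of $B_v$. Hence the sets $B_v\cap Y$ satisfy (i) and~(ii) for $G[Y]$ and $Z'$. They also satisfy~(iii), because a violating separation $(X',Y')$ of $G[Y]$ gives the violating separation $(X\cup X',Y')$ of $G$. By~(iii) and Menger's theorem, $G[X]$ contains $r$ disjoint paths from $Z$ to $Z'$. We apply induction to $G[Y]$ and add these paths to the branch sets containing their ends.

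Now suppose that there is no such separation. If some $B_v$ spans an edge $f$ with an end outside $Z$, contract $f$. This preserves (i), (ii) and $|Z|=r$. If~(iii) failed, then undoing the contraction would give a separation $(X,Y)$ of order $r$ with $Z\subseteq X$, a set $B_w$ in $Y\setminus X$, and both ends of $f$ in $X\cap Y$. By our assumption $Y=V(G)$, so $X=Z$, contrary to the choice of $f$. Thus induction applies to $G/f$.

If there is no such edge, then every $B_v$ is a subset of $Z$ or a single vertex outside $Z$. Let $R$ index the sets of the first kind, and let $W$ be the union of the others. Then $|W|\ge r$, so~(iii) and Menger's theorem give $r$ disjoint paths from $Z$ to $W$, each meeting $W$ only at its end. Adding them to the sets at their ends completes the induction.

In the $(J-R)$-model at least $r$ main branch sets and at least $b-2r$ other branch sets avoid $Z$. Merging each branch set that meets $Z$ with a different one of these main sets proves the lemma.
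\end{proof}

\begin{lem}\label{lem:link}
Let $b_1,b_2\ge3s$. If an $s$-connected graph $G$ contains a $K^*_{4s,b_1}$-model and a $K^*_{4s,b_2}$-model that are vertex-disjoint, then $G$ has a $K^*_{s,\,b_1+b_2-6s}$ minor.
\end{lem}

\begin{proof}
Call a separation $(X,Y)$ \emph{splitting} if $X\setminus Y$ contains a branch set of the first model and $Y\setminus X$ contains one of the second. We assume only that no splitting separation has order less than $s$, and use induction on $|V(G)|$.

Suppose that $(X,Y)$ is a splitting separation of order $s$, and put $Z=X\cap Y$. The branch sets of the first model that avoid $Z$ all lie in $X\setminus Y$, and they include a $K^*_{3s,b_1-s}$-model. Lemma~\ref{lem:root} applies to it in $G[X]$, since a violating separation $(X',Y')$ would give the splitting separation $(Y',X'\cup Y)$ of order less than $s$. The same holds for the second model in $G[Y]$. Uniting the two main branch sets through each vertex of $Z$ gives the required model.

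Otherwise, contracting an edge inside a branch set preserves our assumption, so we may assume that all branch sets are single vertices. By Menger's theorem there are $s$ disjoint paths between the two models, internally disjoint from both. Add to each path a main vertex from each model, using distinct vertices that are not ends of the paths. The resulting sets are the main branch sets of a $K^*_{s,\,b_1+b_2-2s}$-model.
\end{proof}

For nearly complete graphs we look for minors in the complement. The count in the next lemma guides the rest of the paper: a main branch set normally uses two vertices, each singleton saves one, and each discarded vertex loses one.

\begin{lem}\label{lem:crit}
Let $G$ have $t+x$ vertices and let $H=\overline G$. Let $A_1,\dots,A_s$ be disjoint sets, of which $\sigma$ are singletons and the others are pairs that are nonadjacent in $H$. Suppose that some independent set of $H$ meets every $A_i$. Let $R$ be a set such that, for every $i$, each vertex adjacent in $H$ to all of $A_i$ belongs to $R\cup A_1\cup\dots\cup A_s$. If $\sigma-|R|\ge2s-x$, then $G$ has a $K^*_{s,t}$ minor.
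\end{lem}

\begin{proof}
In $G$ the sets $A_i$ are connected and pairwise adjacent. At least $t+x-(2s-\sigma)-|R|\ge t$ vertices lie outside $R\cup A_1\cup\dots\cup A_s$, and each of them has a neighbor in every $A_i$.
\end{proof}

\begin{lem}\label{lem:squares}
Let $H$ and $\Gamma$ be graphs with $V(\Gamma)\subseteq V(H)$. Suppose that $\Gamma$ has no subgraph $K_{2,5}$, and that no neighborhood in $\Gamma$ contains $q$ vertices that are independent in $H$. Then
\[
\sum_{y\in V(\Gamma)}d_\Gamma(y)^2\le2q\bigl(4e(H)+e(\Gamma)\bigr).
\]
\end{lem}

\begin{proof}
By Tur\'an's theorem, $N_\Gamma(y)$ spans at least $d_\Gamma(y)^2/(2q)-d_\Gamma(y)/2$ edges of $H$. Each edge of $H$ lies in at most four of these neighborhoods. Sum over $y$.
\end{proof}

\section{Split blocks, and the lower bound}\label{sec:lower}

A nearly complete graph on $t+2s-1$ vertices is one vertex too small for a model whose main branch sets are all pairs. We remove about $3t$ edges in such a way that singletons give no net saving.

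Call a family of triples \emph{$s$-sparse} if, for every $i\le s$, any $i$ of its members cover at least $i$ points. Such families are known as uniform combinatorial batch codes~\cite{PSW}. The next lemma is a case of the deletion bound of Brown, Erd\H os and S\'os~\cite{BES}, and we include the short proof.

\begin{lem}\label{lem:triples}
There is an $s$-sparse family of $\Omega(m^{2+2/s})$ triples on $m$ points.
\end{lem}

\begin{proof}
Choose each triple independently with probability $m^{-1+2/s}$. The expected number of chosen triples is $\Omega(m^{2+2/s})$. For $i\le s$, the expected number of sets of $i$ chosen triples covering fewer than $i$ points is $O(m^{i-1}m^{-i+2i/s})=O(m)$. Delete one triple from each such set.
\end{proof}

\begin{cons}\label{cons:split}
Let $I$ be a set of $m\ge2s$ points, and let $K$ be an $s$-sparse family of $t+2s-1-m$ triples on $I$. Define a graph $B$ on $I\cup K$ in which $I$ is independent, $K$ is a clique, and each triple is adjacent to all points of $I$ except its own three.
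\end{cons}

\begin{prop}\label{prop:free}
The graph $B$ of Construction~\ref{cons:split} has no $K_{s,t}$ minor.
\end{prop}

\begin{proof}
Suppose that $A_1,\dots,A_s$ are the main branch sets of a $K_{s,t}$-model, and call the other $t$ branch sets \emph{secondary}. A branch set avoiding $K$ is a single point of $I$. If some $A_i$ avoided $K$, then every secondary set would meet $K$, which is impossible because $|K|<t$.

So every $A_i$ meets $K$. Let $S$ be the set of triples $f$ such that $A_i\cap K=\{f\}$ for some $i$. The main sets contain at least $2s-|S|$ vertices of $K$, so at most $|K|-2s+|S|$ secondary sets meet $K$. If $A_i\cap K=\{f\}$, then the points of $f$ have no neighbor in $A_i$, and none of them is a secondary set by itself. The triples in $S$ cover at least $|S|$ points, so at most $m-|S|$ secondary sets avoid $K$. Altogether there are at most $|K|+m-2s=t-1$ secondary sets, a contradiction.
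\end{proof}

\begin{thm}\label{thm:lower}
For every $s\ge2$, we have $D(K_{s,t})\ge t+3s-9-O(t^{-1/(s+1)})$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:triples}, Construction~\ref{cons:split} is available with $m=O(t^{s/(2s+2)})$. The graph $B$ has $N=t+2s-1$ vertices and a clique of order $s-1$, and $2e(\overline B)=6|K|+m(m-1)=6t+O(m^2)$. Proposition~\ref{prop:free}, Lemma~\ref{lem:glue} and~\eqref{eq:c} give
\[
D(K_{s,t})\ge2c(B)=t+3s-3-\frac{6t+O(m^2)}{t+s}\ge t+3s-9-O\bigl(t^{-1/(s+1)}\bigr).\qedhere
\]
\end{proof}

\section{Reduction to a single block}\label{sec:block}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Among the $F$-minor-free graphs with at least $s$ and at most $t+8s^2$ vertices, let $B$ maximize $c=c(B)$, and put $N=|V(B)|$. Comparison with $K_{s+t-1}$ gives $2c\ge t+2s-3$. By~\eqref{eq:c} it follows that $N\ge t+s-1$ and $e(\overline B)=O(t)$, so $B$ has a clique of order $s-1$. Put
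\[
\varphi(n)=c(n-s+1)+\binom{s-1}2 .
\]
Since $\varphi(n)\le cn$, Lemma~\ref{lem:glue} reduces the theorem to the inequality $e(G)\le\varphi(n)$.

Let $G$ be a counterexample with $n$ as small as possible. Then $n>t+8s^2$, and for either choice of $F$ the graph $G$ has no $K^*_{s,t}$ minor. Deleting a vertex or contracting an edge removes more than $c$ edges. Hence $G$ and all the graphs $G[N[v]]$ have minimum degree greater than $c>t/2$. From $e(G)>\varphi(n)$ and Theorem~\ref{thm:KP},
\begin{equation}\label{eq:avg}
(t-s)n\le2e(G)\le2tn .
\end{equation}

\emph{Step 1: $G$ is $s$-connected.} Otherwise choose a separation $(X,Y)$ with $X\setminus Y$ and $Y\setminus X$ nonempty and with minimum order $r\le s-1$. Let $G_X$ and $G_Y$ be obtained from $G[X]$ and $G[Y]$ by making $Z=X\cap Y$ a clique. Both are minors of $G$. This is clear if $r=0$. If $r\ge1$, then $G[Y\setminus X]$ has minimum degree at least $t/2-s$, so it has a $K^*_{3r,2r}$-model by Theorem~\ref{thm:KP}. By the minimality of $r$, Lemma~\ref{lem:root} applies in $G[Y]$, and contracting the resulting branch sets shows that $G_X$ is a minor. The argument for $G_Y$ is symmetric. By the minimality of $n$,
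\[
e(G)\le e(G_X)+e(G_Y)-\binom r2\le\varphi(n)-c(s-1-r)+\binom{s-1}2-\binom r2\le\varphi(n),
\]
a contradiction.

By Step~1, Theorem~\ref{thm:KP} and Lemma~\ref{lem:link}, applied with $b_1=\lceil0.35t\rceil$ and $b_2=\lceil0.68t\rceil$,
\begin{equation}\label{eq:two}
G\text{ has no two disjoint subgraphs of average degrees at least $0.4t$ and $0.7t$.}
\end{equation}

\emph{Step 2: averaging over closed neighborhoods.} We show that $n\le Ct$, where $C=80s\binom{40s}{s}$. Suppose not. If some set $L$ of $40s$ vertices had all degrees at least $n/40$, then their degrees would sum to at least $sn$, so at least $n/(40s)$ vertices would have $s$ or more neighbors in $L$. Some $s$ vertices of $L$ would then have $2t$ common neighbors, and $K_{s,2t}$ has a $K^*_{s,t}$ minor. So fewer than $40s$ vertices have degree at least $n/40$, and
\[
\sum_{v}\sum_{u\in N[v]}d(u)=\sum_ud(u)\bigl(d(u)+1\bigr)\le40sn^2+\Bigl(\frac n{40}+1\Bigr)2tn\le0.1tn^2 .
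\]
Hence some $N[v]$ meets at most $0.1tn$ edges. By~\eqref{eq:avg}, $G-N[v]$ has average degree at least $0.7t$. Together with $G[N[v]]$, it contradicts~\eqref{eq:two}.

\emph{Step 3: $n=t+O(\log t)$.} Let $Z$ be a set of at most $0.1t$ vertices. Every component of $G-Z$ has minimum degree at least $0.4t$, and by~\eqref{eq:avg} some component has average degree at least $0.7t$. So $G-Z$ is connected by~\eqref{eq:two}. As it has at most $Ct$ vertices, a random choice gives it a dominating set of order $O(\log t)$. In a connected graph a dominating set extends to a connected one at most three times as large. Applying this $s$ times, we obtain disjoint connected sets $A_1,\dots,A_s$ of order $O(\log t)$ such that $A_i$ dominates $G-(A_1\cup\dots\cup A_{i-1})$. Since $G$ has no $K^*_{s,t}$ minor, fewer than $t$ vertices lie outside these sets.

\emph{Step 4: the final contradiction.} Put $x=n-t$ and $H=\overline G$, so that $8s^2<x=O(\log t)$. Since $2c(G)>t+2s-3$, identity~\eqref{eq:c} gives $2e(H)\le xn$. Also $\Delta(H)\le n-t/2\le2n/3$. Choose $s$ groups of $4s$ vertices, with all $4s^2$ choices uniform and independent. With probability $1-o(1)$ the chosen vertices are distinct and form a clique of $G$. The expected number of vertices that are adjacent in $H$ to a whole group is at most
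\[
s\sum_y\Bigl(\frac{d_H(y)}n\Bigr)^{4s}\le s\Bigl(\frac23\Bigr)^{4s-1}x\le\frac x4 .
\]
So for some choice the groups form a clique and there are at most $x/2$ such vertices. At least $t+x/2-4s^2\ge t$ further vertices then have a neighbor in every group, which gives a $K^*_{s,t}$ minor.
\end{proof}

\section{Stability, and the upper bound when $s\ge12$}\label{sec:stab}

In this section and the next, $G$ has $N=t+x$ vertices and $H=\overline G$. Degrees, neighbors, distances and independence refer to $H$ unless we say otherwise. Put
\[
(s_1,\dots,s_7)=(1,2,4,6,9,12,18),
\]
so that $s_k\ge\lfloor(k+1)^2/4\rfloor$. The next proposition says that a sparse complement forces the minor, unless many of its vertices resemble the triples of Construction~\ref{cons:split}.

\begin{prop}\label{prop:stab}
Fix $0<\varepsilon\le1$ and integers $x$ and $1\le k\le7$ with $s\ge s_k$, and put $w=x-2s+k$. Let $t$ be sufficiently large, and suppose that $G$ is $K^*_{s,t}$-minor-free and $2e(H)\le(w+1-\varepsilon)N$. Then $k=7$ and $x=2s-1$. Moreover, $H$ has an independent set $U$ of $\Omega(N)$ vertices of degree $3$ such that no vertex has more than $|U|/6$ neighbors in $U$.
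\end{prop}

\begin{proof}
The hypothesis implies $w\ge0$. Put $\rho=\varepsilon/(3(w+1))$ and $L=\lceil(w+1)/\rho\rceil$. Choose integers $L=M_0<M_1<\dots<M_L$, each sufficiently large in terms of $w$, $\varepsilon$ and its predecessor. None of them depends on $t$.

\emph{Step 1: a large homogeneous set.} For some $i$, the degrees in $(M_{i-1},M_i]$ sum to at most $\rho N$. Put $M=M_{i-1}$ and $M'=M_i$. Call a vertex \emph{light} if its degree is at most $M$, and \emph{heavy} otherwise. There are at most $\rho N$ heavy vertices. The set $Y$ of vertices of degree greater than $M'$ satisfies $|Y|\le(w+1)N/M'$.

Give a light vertex with $\ell$ light neighbors and $h$ heavy neighbors the weight $\ell+2h$. The weights sum to at most $2e(H)$, so at most $(1-3\rho)N$ light vertices have weight greater than $w$. At most $\rho N$ vertices have a heavy neighbor outside $Y$. Hence at least $\rho N$ light vertices have weight at most $w$ and have all their heavy neighbors in $Y$. Among them choose greedily a set $U_0$ with
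\[
|U_0|\ge\frac{\rho N}{(w+1)^2(M+1)^3}
\]
whose members have the same $\ell$ and the same $h$, and are pairwise at distance at least four in the subgraph induced by the light vertices.

Put $\theta=1/(2M)\le1/6$. Let $T\subseteq Y$ be maximal such that the set $U=\{v\in U_0:T\subseteq N(v)\}$ has at least $\theta^{|T|}|U_0|$ elements. Then $|T|\le h\le w$, so $|U|\ge\kappa N$, where $\kappa>0$ depends only on $w$, $\varepsilon$ and $M$. By maximality,
\begin{equation}\label{eq:spread}
\text{every heavy vertex outside $T$ has fewer than $\theta|U|$ neighbors in $U$.}
\end{equation}
Put $a=h-|T|$ and $p=2s-x+|T|$. Every vertex of $U$ has exactly $a$ neighbors in $Y\setminus T$, and $\ell+2h\le w$ gives
\begin{equation}\label{eq:budget}
p+\ell+2a+|T|\le k .
\end{equation}

\emph{Step 2: a forbidden configuration.} Let $S\subseteq U$ and $Z\subseteq Y\setminus T$. Let $\mathcal P$ be a family of disjoint nonadjacent pairs $\{y,v\}$, with $y\in Y\setminus(T\cup Z)$ and $v\in U\setminus S$, whose common neighbors lie in $T\cup Z$. Call $(S,Z,\mathcal P)$ \emph{profitable} if every heavy neighbor of $S$ lies in $T\cup Z$ or in a pair of $\mathcal P$, and
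\[
|S|-|Z|\ge p,\qquad(\ell+1)|S|+|\mathcal P|\le s .
\]
We claim that no profitable triple exists. Given one, start with the singletons from $S$ and the pairs of $\mathcal P$. Pair each of the $\ell|S|$ light neighbors of $S$ with an unused vertex of $U$. Then add pairs of unused vertices of $U$ until there are $s$ sets.

At each step we are finding a partner in $U$ for a light vertex $u$. By~\eqref{eq:spread}, fewer than $M\theta|U|=|U|/2$ vertices of $U$ share with $u$ a heavy neighbor outside $T$, and we avoid these. By the distance condition on $U_0$, the partner is not adjacent to $u$ and shares no light neighbor with it. So the common neighbors of each new pair lie in $T$. All $s$ sets meet the independent set $U$, and $|S|-|T\cup Z|\ge2s-x$. Lemma~\ref{lem:crit} with $R=T\cup Z$ now gives a $K^*_{s,t}$ minor, which proves the claim.

\emph{Step 3: the cases $a\le1$.} We have $p\ge1$, since otherwise $(\emptyset,\emptyset,\emptyset)$ is profitable. If $a=0$, let $S$ be any $p$ vertices of $U$. By~\eqref{eq:budget}, $p(\ell+1)\le\lfloor(k+1)^2/4\rfloor\le s$, so $(S,\emptyset,\emptyset)$ is profitable.

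If $a=1$, then $|U|>p|Y|$ by the choice of $M'$. So some set $S$ of $p+1$ vertices of $U$ has a common neighbor $y\in Y\setminus T$. By~\eqref{eq:budget}, $(p+1)(\ell+1)\le\lfloor k^2/4\rfloor\le s$, so $(S,\{y\},\emptyset)$ is profitable. Both cases are therefore impossible.

\emph{Step 4: the case $a=2$.} Here $k\ge5$ and $p+\ell\le k-4$, so $p\le3$ and $\ell\le2$. The largest value of $(\ell+1)(2p+4)$ is $6$, $12$ or $18$ for $k=5$, $6$ or $7$, respectively. Hence
\begin{equation}\label{eq:a2}
(\ell+1)(2p+4)\le s .
\end{equation}
Regard each vertex of $U$ as an edge joining its two neighbors in $Y\setminus T$. If this multigraph contains $p+2$ parallel edges or a copy of $K_{2,p+2}$, let $S$ and $Z$ be the edges and the vertices of that subgraph. Then $|S|-|Z|=p$, and $(S,Z,\emptyset)$ is profitable by~\eqref{eq:a2}.

Thus the underlying simple graph $\Gamma$ has no $K_{2,5}$ and has at least $|U|/4$ edges. By the Cauchy--Schwarz inequality,
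\[
\sum_yd_\Gamma(y)^2\ge\frac{|U|^2}{4|Y|}\ge\frac{\kappa^2M'}{4(w+1)}\,N .
\]
Put $q=8M+8$. Since $4e(H)+e(\Gamma)\le(2w+3)N$ and $M'$ is large, Lemma~\ref{lem:squares} gives a vertex $y$ and a set $I\subseteq N_\Gamma(y)$ of order $q$ that is independent in $H$.

Choose distinct $y'_1,\dots,y'_{p+1}\in I$, and let $v'_i\in U$ represent the edge $yy'_i$. The vertices $v'_i$ have at most eight light neighbors in total, and these are adjacent to at most $8M$ vertices. So we can choose $p+1$ further vertices $y_1,\dots,y_{p+1}\in I$ adjacent to none of those light neighbors. Let $v_i\in U$ represent $yy_i$. Then $y_i$ and $v'_i$ are nonadjacent, and their common neighbors lie in $T\cup\{y\}$. Take
\[
S=\{v_1,\dots,v_{p+1}\},\qquad Z=\{y\},\qquad\mathcal P=\bigl\{\{y_i,v'_i\}:1\le i\le p+1\bigr\}.
\]
This triple is profitable, because $(\ell+2)(p+1)\le s$ by~\eqref{eq:a2}. So $a=2$ is impossible too.

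\emph{Conclusion.} We have $a\ge3$ and $p\ge1$, so~\eqref{eq:budget} forces $k=7$, $a=3$, $p=1$, $\ell=0$ and $T=\emptyset$. Thus $x=2s-1$, and $U$ has the stated properties by~\eqref{eq:spread}.
\end{proof}

\begin{thm}\label{thm:upper}
If $1\le k\le6$ and $s\ge s_k$, then $D(K^*_{s,t})\le t+3s-3-k+o(1)$. In particular, $D(K^*_{s,t})\le t+3s-9+o(1)$ for $s\ge12$.
\end{thm}

\begin{proof}
Let $G$ be the block given by Theorem~\ref{thm:block} for $F=K^*_{s,t}$, and fix $0<\varepsilon\le1$. There are boundedly many possible values of $x$, so for large $t$ Proposition~\ref{prop:stab} gives $2e(H)>(x-2s+k+1-\varepsilon)N$. By~\eqref{eq:c},
\[
D(K^*_{s,t})=2c(G)\le t+x+s-2-\frac{2e(H)}N<t+3s-3-k+\varepsilon.\qedhere
\]
\end{proof}

\section{The strict inequality when $s\ge24$}\label{sec:exact}

It remains to treat the exceptional outcome of Proposition~\ref{prop:stab}. In Construction~\ref{cons:split} the complement has slightly more than $3N$ edges, because the points form a clique in it. We show that some such excess is unavoidable.

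\begin{prop}\label{prop:excess}
Let $s\ge24$ and $x=2s-1$, let $t$ be sufficiently large, and let $G$ be $K^*_{s,t}$-minor-free. Suppose that $H$ has an independent set $U$ of $\Omega(N)$ vertices of degree $3$ such that no vertex has more than $|U|/6$ neighbors in $U$. Then $e(H)>3N$.
\end{prop}

\begin{proof}
Suppose that $e(H)\le3N$. A \emph{partner} of a vertex $z$ is a vertex of $U$ at distance at least three from $z$. Every vertex of $U$ has at least $|U|/2$ partners. Hence, when we apply Lemma~\ref{lem:crit}, a family of fewer than $s$ sets can be completed by pairs consisting of an unused vertex of $U$ and an unused partner. Since $2s-x=1$, the lemma gives a contradiction whenever $\sigma>|R|$.

\emph{Step 1: every vertex has $O(N^{3/4})$ neighbors in $U$.} Fix a vertex $y$, and regard each $v\in N(y)\cap U$ as an edge joining its other two neighbors. By Lemma~\ref{lem:crit}, this multigraph contains none of the following.
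\begin{itemize}
\item Four parallel edges, or a copy of $K_{2,4}$. Use its edges as singletons, and let $R$ consist of its vertices and $y$. Then $(\sigma,|R|)$ is $(4,3)$ or $(8,7)$.
\item A star with edges $v_i=y'y_i$, $1\le i\le6$, whose leaves are independent in $H$. Use the singletons $v_1,v_2,v_3$, the pairs $\{y_i,v_{i+3}\}$ for $i\le3$, and $R=\{y,y'\}$.
\item A matching $v_1,\dots,v_6$ such that no edge of $H$ joins ends of two different members. Use the singletons $v_1,v_2$, pair their four ends with $v_3,\dots,v_6$, and take $R=\{y\}$.
\end{itemize}
Let $\Gamma$ be the underlying simple graph, so that $|N(y)\cap U|\le3e(\Gamma)$. The first two exclusions and Lemma~\ref{lem:squares} give $\sum_zd_\Gamma(z)^2=O(N)$. Let a maximum matching of $\Gamma$ have $\nu$ edges. The third exclusion and Tur\'an's theorem give $\nu^2/12-\nu/2\le e(H)$, so $\nu=O(N^{1/2})$. The $2\nu$ matched vertices cover all edges of $\Gamma$, and the Cauchy--Schwarz inequality gives
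\[
e(\Gamma)\le\Bigl(2\nu\sum_zd_\Gamma(z)^2\Bigr)^{1/2}=O(N^{3/4}).
\]

\emph{Step 2: the vertices with few partners.} Let $Z$ be the set of vertices with at most $4s$ partners, so that $Z\cap U=\emptyset$, and write $d_Z(v)=|N(v)\cap Z|$. We claim that no independent set $S$ satisfies
\begin{equation}\label{eq:hall}
|N(S)\cap Z|<|S|\qquad\text{and}\qquad|S|+|N(S)\setminus Z|\le s .
\end{equation}
Such a set would have $|N[S]|\le2s$. We could use its vertices as singletons, give the vertices of $N(S)\setminus Z$ distinct partners outside $N[S]$, and complete the family inside $U\setminus N[S]$. All these sets meet the independent set $S\cup(U\setminus N[S])$. Lemma~\ref{lem:crit} with $R=N(S)\cap Z$ proves the claim.

In particular, every vertex of $U$ has a neighbor in $Z$, so $|Z|=\Omega(N^{1/4})$ by Step~1. All but $O(1)$ vertices $z\in Z$ have $d(z)\le|U|/10$. For such a $z$, at most $5d(z)\le|U|/2$ vertices of $U$ are adjacent to $z$ or to a neighbor of $z$ of degree at most five. On the other hand, all but $4s$ vertices of $U$ are within distance two of $z$. By Step~1, $z$ therefore has $\Omega(N^{1/4})$ neighbors of degree at least six. Hence
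\begin{equation}\label{eq:surplus}
\Sigma:=\sum_{v:\,d(v)\ge6}d_Z(v)=\Omega\bigl(N^{1/4}|Z|\bigr).
\end{equation}
Since $\Sigma\le6N$, this also shows that $|Z|=O(N^{3/4})$.

\emph{Step 3: deficient vertices.} Call $v\notin Z$ \emph{deficient} if $d(v)+d_Z(v)\le5$, and let $g$ be the number of deficient vertices. They have degree at most five, so they contain an independent set $I$ with $|I|\ge g/6$.

By~\eqref{eq:hall}, no vertex of $I$ has $d_Z(v)=0$, and no two vertices of $I$ with $d_Z(v)=1$ have the same neighbor in $Z$. Every other vertex of $I$ has two neighbors in $Z$ and at most one outside $Z$. Regard these vertices as the edges of a multigraph on $Z$. Three parallel edges would satisfy~\eqref{eq:hall}. So would the edges of a copy of $\Theta$, since $\Theta$ has twelve edges and eleven vertices and $s\ge24$. By Theorem~\ref{thm:FS},
\begin{equation}\label{eq:deficit}
g=O\bigl(|Z|^{5/4}\bigr)=O\bigl(N^{3/16}|Z|\bigr).
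\end{equation}

\emph{Conclusion.} Count each edge that has exactly one end in $Z$ twice at its other end. This gives
\[
2e(H)-6N=\sum_{v\notin Z}\bigl(d(v)+d_Z(v)-6\bigr)+\sum_{z\in Z}\bigl(d_Z(z)-6\bigr)\ge\Sigma-6g-6|Z| .
\]
By~\eqref{eq:surplus} and~\eqref{eq:deficit} the right side is positive, a contradiction.
\end{proof}

\begin{thm}\label{thm:strict}
If $s\ge24$, then $D(K^*_{s,t})<t+3s-9$ for all sufficiently large $t$.
\end{thm}

\begin{proof}
Let $G$ be the block given by Theorem~\ref{thm:block} for $F=K^*_{s,t}$, and suppose that $2c(G)\ge t+3s-9$. Put $w=x-2s+7$. By~\eqref{eq:c}, $2e(H)\le w(N-s+1)$, so $w\ge0$ and $2e(H)\le wN$. Proposition~\ref{prop:stab} with $k=7$ and $\varepsilon=1$ gives $x=2s-1$ and a set $U$ as in Proposition~\ref{prop:excess}. But then $w=6$ and $e(H)\le3N$, contrary to that proposition.
\end{proof}

Since $K_{s,t}$ is a subgraph of $K^*_{s,t}$, we have $D(K_{s,t})\le D(K^*_{s,t})$. Theorem~\ref{thm:main} now follows from Theorems~\ref{thm:lower}, \ref{thm:upper} and~\ref{thm:strict}.

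\section{Concluding remarks}\label{sec:remark}

By Theorem~\ref{thm:block}, the edge problem for $K_{s,t}$ minors has the same overall shape as the spectral problems of~\cite{LO,T,ZL}: many bounded pieces are attached to $s-1$ common vertices. The pieces themselves differ. Copies of $K_t$, which make up almost all of the spectral extremal graphs, lose $(s-6)/2+o(1)$ edges per vertex to the split blocks when $s\ge7$. The constant $9$ is the sum of two contributions. The order $t+2s-1$ of the block accounts for $3$ through~\eqref{eq:c}, and the three non-neighbors of a typical vertex account for $6$.

Two questions remain open. The first concerns $4\le s\le11$, where Theorems~\ref{thm:lower} and~\ref{thm:upper} and the bound $D(K_{s,t})\ge t+2s-3$ give the following estimates for $D(K_{s,t})-t$, up to $o(1)$:
\[
\begin{array}{c|ccc}
 & s=4,5 & s=6,7,8 & s=9,10,11\\\hline
\text{lower bound} & 2s-3 & 3s-9 & 3s-9\\
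\text{upper bound} & 3s-6 & 3s-7 & 3s-8
\end{array}
\]
In particular, the formula of Theorem~\ref{thm:main} fails for $s\le5$. The second is the order of magnitude of $t+3s-9-D(K_{s,t})$ for $s\ge24$. In our construction it is governed by the largest size of an $s$-sparse family of triples, which is an instance of the Brown--Erd\H os--S\'os problem.

\end{document}
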